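# Light Propagation in Linearized Bohmian Quantum Gravity: Universal Laws for All States of Finite Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how light propagates on the actual metric of Bohmian quantum gravity in the linear field approximation, to first order in the metric perturbation and for every graviton state of finite energy. The deflection, time delay and tidal distortion of a beam sent in a random direction converge to Brownian motions whose diffusion constants do not depend on the state. Light waves are scattered elastically at the rate $\Gamma=\frac{32}{5}\ell_P^2\omega^3$, which contains no cutoff and no free parameter. We give the angular distribution and an error bound that is uniform in the state. The corresponding quantum rate is zero, and the Bohmian rate is far too large to agree with gamma-ray astronomy. Finally, we characterize the stationary random metrics that have the vacuum covariance and do not scatter light.

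## I. INTRODUCTION

Quantum gravity can be approached through the Wheeler–DeWitt equation [1], through gravitons on a fixed background [2], or through Bohmian mechanics [3,4,5,6]. The Bohmian approach supplies an actual metric in addition to the wave functional. It is natural to ask what an observer would see if light travelled on that metric.

The mechanism behind our answer appears already for one particle. We use units $\hbar=c=1$, so that $G=\ell_P^2$. A Bohmian particle moves with velocity

$$
v=\frac1m\,\mathrm{Im}\frac{\nabla\Psi}{\Psi},\tag{1}
$$

and this motion preserves the distribution $|\Psi|^2$. Write $\Psi=\psi\Psi_0$, where $\Psi_0>0$ is the ground state. The energy above the ground state is

$$
\mathcal E=\frac1{2m}\int|\nabla\psi|^2\,\Psi_0^2\;\ge\;\int\frac{m v^2}{2}\,|\Psi|^2 .\tag{2}
$$

Thus the position has the full zero-point spread, while the velocity draws only on the excitation energy. A Bohmian field of finite energy is therefore a nearly frozen random medium.

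Shojai and Shojai [7] formulated Bohmian gravity in the linear field approximation. From a Gaussian ansatz they obtained a Bessel function correction to the Schwarzschild metric, and from its null geodesics an oscillating correction to light deflection. The amplitude and wavelength of that correction are arbitrary. Later work has concentrated on cosmology [5,8], on the quantum Einstein equations [6] and on semi-classical approximations [9]. We know of no later calculation of light propagation on the Bohmian graviton field.

Several related facts are known. Bohmian fields are at rest in the vacuum [3,4], and Bohmian two-time correlations differ from operator correlations [10]. Lightcone fluctuations in ordinary linearized quantum gravity were studied by Ford and Yu [11], and the absence of a random walk there is explained in [12]. Kaiser and Jaffe [13] showed that modes resonant with a ray make it diffuse, whereas gravitational waves do not. Hu and Shiokawa [14] treated light in prescribed stochastic metrics, and Bernadotte and Klinkhamer [15] used gamma-ray scattering to bound a classical space-time foam. We use the resonance idea of [13] and the random medium picture of [14]. The new difficulty is that the Bohmian field in a general state is neither Gaussian nor stationary, and obeys a nonlinear equation with singularities at the nodes.

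Section II sets up the theory, and Section III treats its static and spherical solutions. Section IV contains the three main results:

- a limit law for rays in every state of finite energy (Theorem 1);
- a parameter-free scattering law with a uniform error bound (Theorem 2);
- a necessary and sufficient condition for a transparent vacuum under any guidance law (Theorem 3).

## II. BOHMIAN DYNAMICS OF THE LINEAR FIELD

In [7] all ten components of the field are quantized. We solve the constraints first, as in [2] and in Bohm's treatment of electrodynamics [3,16]. This gives a positive Hilbert space, and hence probabilities. For a static source of density $\rho$,

$$
ds^2=-(1+2\Phi)dt^2+\big[(1-2\Phi)\delta_{ij}+\kappa\,\phi_{ij}\big]dx^idx^j,\qquad \nabla^2\Phi=4\pi G\rho,\tag{3}
$$

where $\kappa^2=32\pi G$ and $\phi_{ij}$ is transverse and traceless (TT). Its Lagrangian is $\frac12\int(\dot\phi_{ij}\dot\phi_{ij}-\nabla\phi_{ij}\cdot\nabla\phi_{ij})$. The TT projector is

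$$
\Lambda_{ij,lm}=\tfrac12(P_{il}P_{jm}+P_{im}P_{jl}-P_{ij}P_{lm}),\qquad P_{ij}=\delta_{ij}-k_ik_j/|k|^2 .\tag{4}
$$

It selects the components of helicity $\pm2$ about $k$. We also write $|k|$ for the operator $\sqrt{-\nabla^2}$, and $(\cdot,\cdot)$ for the $L^2$ product.

The vacuum functional is $\Psi_0\propto\exp[-\frac12(\phi,|k|\phi)]$. Its square is the centered Gaussian measure $\mu$ on tempered distributions with covariance $\Lambda/2|k|$. We write $\Psi=\psi\Psi_0$ and identify Fock space with $L^2(\mu)$. For a real test tensor $F$, the smeared field and the derivative in the direction $\Lambda F$ are

$$
\phi(F)=(a+a^\dagger)\big((2|k|)^{-1/2}\Lambda F\big),\qquad \partial_F=a\big((2|k|)^{1/2}\Lambda F\big).\tag{5}
$$

Choose a real orthonormal basis $F_j$ of TT Schwartz fields whose span is also dense in the norm $\|F\|+\||k|^{-1/2}F\|$. The coordinates $\phi(F_j)$ then determine $\phi$.

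The state evolves as $\psi_t=e^{-itH}\psi_0$, where $H$ is the second quantization of $|k|$. Our only assumption on the normalized state is that its energy

$$
\mathcal E=\langle\psi_t,H\psi_t\rangle=\frac12\sum_j\int|\partial_{F_j}\psi_t|^2\,d\mu\tag{6}
$$

is finite. The guidance equation is

$$
\dot\phi_t(F)=\mathrm{Im}\,\frac{\partial_F\psi_t}{\psi_t}(\phi_t),\tag{7}
$$

with the right side set to zero at nodes.

An *equilibrium ensemble* is a probability law on solutions of the integrated form of (7) such that $\phi_t$ has distribution $|\psi_t|^2\mu$ at each time. We denote its average by $\mathbb E$.

Such ensembles exist on every bounded time interval. For a bounded smooth function $u$ of finitely many coordinates, with bounded derivatives, the Schrödinger equation gives

$$
\frac{d}{dt}\int u|\psi_t|^2d\mu=2\,\mathrm{Im}\langle u\psi_t,H\psi_t\rangle=\sum_j\int\partial_{F_j}u\;\mathrm{Im}(\bar\psi_t\,\partial_{F_j}\psi_t)\,d\mu .
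$$

This is the continuity equation for (7). The superposition principle [17, Sec. 7] states that a weakly continuous family of probability measures on $\mathbb R^\infty$, solving a continuity equation whose Borel velocity has integrable components, is the family of marginals of a law on integral curves. Integrability follows from (6). Our results hold for every equilibrium ensemble, so uniqueness is not needed.

We next bound the velocity. The positive operator $\Theta$ defined by $(F,\Theta F)=\|a(|k|^{1/2}\Lambda F)\psi_0\|^2$ has trace $\mathcal E$. Hence

$$
\Theta=\sum_m|u_m\rangle\langle u_m|,\qquad \sum_m\|u_m\|^2=\mathcal E .
$$

By (5) and (7),

$$
\mathbb E|\dot\phi_t(F)|^2\le\|\partial_F\psi_t\|^2=2\sum_m\big|(F,e^{-it|k|}u_m)\big|^2 .\tag{8}
$$

Summing over the basis gives the analogue of (2):

$$
\mathbb E\|\dot\phi_t\|_{L^2}^2\le2\mathcal E .\tag{9}
$$

In particular, $t\mapsto\phi_t-\phi_0$ is almost surely absolutely continuous in $L^2$.

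## III. STATIC AND SPHERICALLY SYMMETRIC SOLUTIONS

**(a) The spherical part.** Let the source be a point mass $M$. If a test tensor $F$ is invariant under rotations about the mass, then $\hat F(k)$ has helicity zero. Hence $\Lambda F=0$ and $\phi(F)=0$. In every state, the rotational average of the metric (3) is therefore the linearized Schwarzschild metric, with $\Phi=-GM/r$. The constraints leave no room for a spherical Bessel correction.

**(b) The static solution.** The operator $|k|$ has no eigenvectors, so the vacuum is the only stationary state. There (7) gives $\dot\phi=0$. The metric is the Schwarzschild metric plus a frozen sample of $\mu$.

This also explains the oscillations found in [7]. Read as a functional of the deviation $f$ from the classical field, the ansatz of [7] is $\exp(-\frac\alpha2\int f^2)$. Its quantum potential is a constant minus $\frac{\alpha^2}2\int f^2$. The static Hamilton–Jacobi equation then requires $\int(|\nabla f|^2-\alpha^2f^2)$ to be independent of $f$, which fails for every $\alpha$.

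Imposing only the first variation of this condition gives the Helmholtz equation $(\nabla^2+\alpha^2)f=0$ of [7]. It selects the one shell $|k|=\alpha$ on which the ansatz has the true vacuum width. In the actual vacuum all shells are present, with amplitudes fixed by $\mu$.

## IV. OBSERVABLE RESULTS

Following [7], we treat light as a test field on the actual metric and keep the first order in the perturbation. The contributions of $\Phi$ and $\phi$ to angles and amplitudes then add. The first is classical, so we calculate the second.

### 1. Light deflection, time delay and tidal forces

A ray with direction $n$ has the Hamiltonian $|p|\,(1+2\Phi-\frac\kappa2n_in_j\phi_{ij})$. Let it leave the origin at $t=0$. Since $\phi$ is a distribution, we average over a beam profile $f$ with $\int f=1$. For a real Schwartz function $g$, put

$$
X_T[g]=\frac\kappa2\int_0^Tn_in_j\,(g*\phi_{ij})(t,tn)\,dt .\tag{10}
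$$

With $a,b$ transverse indices, the time delay is $X_T[f]$, the deflection is $\theta_a=X_T[\partial_af]$, and the integrated tidal force on the beam is $X_T[\partial_a\partial_bf]$.

Substituting $\phi_t=\phi_0+\int_0^t\dot\phi_s\,ds$ gives $X_T=X_T^0+Y_T$. Here $X_T^0$ is (10) with the field frozen at $\phi_0$, and

$$
Y_T=\frac\kappa2\int_0^T\dot\phi_s(F_{s,T})\,ds,\qquad F_{s,T}(x)=n\otimes n\int_s^Tg(tn-x)\,dt .\tag{11}
$$

*The frozen part under $\mu$.* Let $\vartheta$ be the angle between $k$ and $n$. By (4), $|\Lambda(n\otimes n)|^2=\frac12\sin^4\vartheta$. The variables $X^0$ are centered Gaussian, and the covariance of $X^0_{T_1}[g]$ and $X^0_{T_2}[g']$ is

$$
\int\frac{dk_\parallel}{2\pi}\,S(k_\parallel)\,\frac{(e^{ik_\parallel T_1}-1)(e^{-ik_\parallel T_2}-1)}{k_\parallel^2},\qquad
S(k_\parallel)=2\pi G\int\frac{d^2k_\perp}{(2\pi)^2}\,\hat g\,\overline{\hat g'}\,\frac{\sin^4\vartheta}{|k|}.
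$$

The function $S$ is bounded and continuous, because $1/|k|\le1/|k_\perp|$ is locally integrable in the plane. Put $T_1=\tau T$ and $T_2=\tau'T$, and rescale $k_\parallel$ by $T$. By dominated convergence, the covariance divided by $T$ tends to $\min(\tau,\tau')D_n(g,g')$, where

$$
D_n(g,g')=S(0)=\frac G{2\pi}\int_{k\perp n}\hat g(k)\,\overline{\hat g'(k)}\;\frac{d^2k}{|k|}.\tag{12}
$$

*The frozen part in a general state.* We use Rényi's mixing argument [18]. If $\hat F\in C_c^\infty(\mathbb R^3\setminus0)$, the $\mu$-covariance of $X_T^0$ with $\phi(F)$ is the integral over $[0,T]$ of a Schwartz function of $t$. It is therefore bounded in $T$.

By joint Gaussianity, $X^0/\sqrt T$ becomes independent of any finite collection of such $\phi(F)$. Bounded continuous functions of these collections are dense in $L^1(\mu)$, so they approximate $|\psi_0|^2$. Hence the limit law under $|\psi_0|^2\mu$ is the same as under $\mu$.

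*The moving part.* For $u\in L^2$, define

$$
U(s,\cdot)=g*e^{-is|k|}u,\qquad J(s,u)=\int dn\Big(\int_s^\infty|U(s,tn)|\,dt\Big)^2 .
$$

Equations (8) and (11), with the Cauchy–Schwarz inequality, give

$$
\int dn\;\mathbb E|Y_T|\le\frac\kappa{\sqrt2}\int_0^T\Big(4\pi\sum_mJ(s,u_m)\Big)^{1/2}ds .\tag{13}
$$

Since $\int_s^\infty dt/t^2=1/s$, a second use of that inequality gives

$$
sJ(s,u)\le\|U\|^2\le\|\hat g\|_\infty^2\|u\|^2 .\tag{14}
$$

We claim that $sJ(s,u)\to0$ as $s\to\infty$. By (14), $\sqrt{sJ}$ is a uniformly bounded family of seminorms in $u$, so it suffices to take $\hat u\in C_c^\infty(\mathbb R^3\setminus0)$. Splitting the $t$ integral at $(1+\delta)s$ gives

$$
sJ\le2\delta\|U\|^2+2\int_{|x|>(1+\delta)s}|U|^2\,d^3x .
$$

The norm $\|U\|$ does not depend on $s$. Differentiating $e^{-is|k|}\hat g\hat u$ with respect to $k$ shows that, for every integer $N\geq1$,

$$
\int|x|^{2N}|U|^2d^3x=s^{2N}\|U\|^2+O(s^{2N-1}).
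$$

Chebyshev's inequality now yields

$$
\limsup_{s\to\infty} sJ\le2\big[\delta+(1+\delta)^{-2N}\big]\|U\|^2 .
$$

Letting $N\to\infty$ and then $\delta\to0$ proves the claim.

By (14) and $\sum_m\|u_m\|^2<\infty$, dominated convergence gives $\sum_mJ(s,u_m)=o(1/s)$. Thus (13) is $o(\sqrt T)$, and $Y_T/\sqrt T\to0$ in probability on the product of the ensemble and the sphere. We have proved the following.

**Theorem 1.** *Let $\mathcal E<\infty$. Let $n$ be drawn, independently of the field, from any distribution with a density on the sphere. As $T\to\infty$, any finite collection of the variables $T^{-1/2}X_{\tau T}[g]$ converges in distribution, jointly with $n$. Given $n$, the limit is centered Gaussian with covariance $\min(\tau,\tau')D_n(g,g')$. In the vacuum this holds for every fixed $n$.*

For the profile $\hat f=e^{-\sigma^2k^2/2}$, the covariances per unit path length are

$$
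\begin{aligned}
\text{delay:}\quad&\frac{\sqrt\pi\,G}{2\sigma},\\
\text{deflection:}\quad&\frac{\sqrt\pi\,G}{8\sigma^3}\,\delta_{ab},\\
\text{tidal force:}\quad&\frac{3\sqrt\pi\,G}{64\sigma^5}\,(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).
\end{aligned}\tag{15}
$$

Two points are worth noting.

- Equation (15) replaces the oscillating correction of [7]. The classical angle $4GM/b$, at impact parameter $b$, acquires a random part of size $\ell_P\sqrt{T/\sigma^3}$ with no adjustable amplitude.

- The quantum deflection does not grow. With the Heisenberg field, (10) becomes $a(\eta)+a^\dagger(\eta)$. The time integral is at most $2/[|k|(1-\cos\vartheta)]$ in modulus, so $|\eta|^2\le\kappa^2|\hat g|^2/|k|^3$. The second moment is at most $2\|\eta\|^2+4\mathcal E\||k|^{-1/2}\eta\|^2$. This is bounded in $T$ when $\hat g(0)=0$.

### 2. Scattering of light waves

The beam width $\sigma$ disappears when light is treated as a wave. On the metric (3), the field $\phi$ acts as an anisotropic medium [19], with first-order interaction Hamiltonian

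$$
\frac\kappa2\int\phi_{ij}(E_iE_j+B_iB_j)\,d^3x .
$$

For a unit polarization vector $e$ of helicity $\lambda$ we have $n\times e=-i\lambda e$. The electric and magnetic matrix elements therefore add if the helicity is unchanged, and cancel otherwise.

We count scatterings in a space-time region of size $L$, described by the window $\chi_L=\zeta(t/L)\beta(x/L)$. Here $\zeta\in C_c^\infty$ and $\beta$ are real, $\hat\beta$ is smooth and supported in the unit ball, and $\int\zeta^2=\int\beta^2=1$. Thus $\int\chi_L^2=L^4$. We write $\beta_L=\beta(\cdot/L)$ and

$$
\tilde\phi(\nu,k)=\int e^{i\nu t-ik\cdot x}\,\chi_L\,\phi\;dt\,d^3x .
$$

The first-order amplitude for $p\to p'$, with $\omega=|p|$ and $\omega'=|p'|$, is

$$
\mathcal A=-i\kappa\sqrt{\omega\omega'}\;m^\dagger\tilde\phi(\omega'-\omega,\,p'-p),\tag{16}
$$

where $\bar m$ is the symmetric part of $\bar e'\otimes e$.

Let $\vartheta,\vartheta'$ be the angles of $p,p'$ with $k=p'-p$. The two circular components of $e$ about $k$ have moduli $(1\pm\cos\vartheta)/2$. Hence the two TT components of $m$ have moduli

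$$
\tfrac14(1\pm\cos\vartheta)(1\mp\cos\vartheta').\tag{17}
$$

Fix the photon helicity. Let $w(p,p')\ge0$ be the occupation number of the incoming light times the acceptance of the detector. We take $w$ smooth, with compact support in the set where $p,p'$ are nonzero and have different directions. The number of recorded scatterings is

$$
N_L=\int\frac{d^3p\,d^3p'}{(2\pi)^6}\,w\,|\mathcal A|^2=\int\frac{d\nu\,d^3k}{(2\pi)^4}\;\tilde\phi^\dagger\,W(\nu,k)\,\tilde\phi,\tag{18}
$$

where

$$
W(\nu,k)=2\pi\kappa^2\int\frac{d^3p}{(2\pi)^3}\,w(p,p+k)\,\omega\omega'\,\delta(\nu-\omega'+\omega)\,mm^\dagger .\tag{19}
$$

The matrix $W$ is positive semidefinite. It is smooth, because $\nabla_p(|p+k|-|p|)\ne0$ on the support of $w$. If $\theta$ is the scattering angle, then $|k|^2-\nu^2=2\omega\omega'(1-\cos\theta)$. So $W$ has compact support in the spacelike region $|\nu|<|k|$, and it vanishes unless $k$ lies in a shell $K=\{k_0\le|k|\le k_1\}$ with $k_0>0$.

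Choose the unit of length so that a typical photon frequency $\omega_*$ is 1. Assume $L\ge\max(1,2/k_0)$, and set $\epsilon=\mathcal E/L^3$. The constants $C$ below are independent of $L$, of $t$ and of the state.

*An equal-time estimate.* For a bounded positive semidefinite matrix $V(k)$ vanishing outside $K$, define

$$
q_V(\phi)=\int\frac{d^3k}{(2\pi)^3}\;\widehat{\beta_L\phi}^{\,\dagger}\,V\,\widehat{\beta_L\phi}.
$$

We shall show that

$$
\mathbb E\left|\frac{q_V(\phi_t)}{L^3}-\int\frac{d^3k}{(2\pi)^3}\frac{\mathrm{tr}(V\Lambda)}{2|k|}\right|\le C\big(L^{-1}+\sqrt\epsilon+\epsilon\big).\tag{20}
$$

Let $A$ be the operator on real TT fields defined by $(h,Ah)=q_V((2|k|)^{-1/2}h)$. It involves only modes with $|k|\ge k_0/2$, so $\|A\|\le\|V\|_\infty\|\beta\|_\infty^2/k_0$. Its trace is

$$
\mathrm{Tr}A=\int\frac{d^3k\,d^3k'}{(2\pi)^6}\,|\hat\beta_L(k-k')|^2\,\frac{\mathrm{tr}[V(k)\Lambda(k')]}{2|k'|}
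=L^3\left[\int\frac{d^3k}{(2\pi)^3}\frac{\mathrm{tr}(V\Lambda)}{2|k|}+O(L^{-1})\right].\tag{21}
$$

The last step uses $|k-k'|\le1/L$ and the Lipschitz continuity of $\Lambda/|k|$ away from zero. In particular, $\mathrm{Tr}A^2\le\|A\|\,\mathrm{Tr}A\le CL^3$.

Let $\lambda_j>0$ and $h_j$ be the eigenvalues and normalized eigenvectors of $A$. Then $q_V=\sum_j\lambda_j\xi_j^2$, where the $\xi_j=a(h_j)+a^\dagger(h_j)$ are independent standard Gaussians under $\mu$, and $a(h_j)=\partial_j:=\partial/\partial\xi_j$. The $h_j$ are supported in $|k|\ge k_0/2$, so

$$
\mathcal N:=\sum_j\|\partial_j\psi_t\|^2\le\frac{2\mathcal E}{k_0}.
$$

Since $\|\xi_j\psi_t\|^2\le2+4\|\partial_j\psi_t\|^2$, we also have

$$
Z^2:=\mathbb E\sum_j\lambda_j^2\xi_j^2\le2\,\mathrm{Tr}A^2+4\|A\|^2\mathcal N\le C(L^3+\mathcal E).
$$

Put $y=q_V-\mathrm{Tr}A=\sum_j\lambda_j(\xi_j^2-1)$. We may assume $Z>0$. We use the Gaussian integration by parts familiar from the Malliavin–Stein method [20],

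$$
\int(\xi_j^2-1)\,u\,d\mu=\int\xi_j\,\partial_ju\,d\mu ,
$$

with $u=\tanh(y/Z)|\psi_t|^2$. This gives

$$
\mathbb E\big[y\tanh(y/Z)\big]\le\frac2Z\,\mathbb E\sum_j\lambda_j^2\xi_j^2+2\int\Big|\sum_j\lambda_j\xi_j\,\bar\psi_t\,\partial_j\psi_t\Big|\,d\mu\le2Z+2Z\sqrt{\mathcal N}.
$$

The calculation is made first for finite sums. It passes to the limit because $\sum_j\lambda_j\mathbb E|\xi_j^2-1|<\infty$.

Now $|y|\le y\tanh(y/Z)+Z$, so

$$
\mathbb E|y|\le Z(3+2\sqrt{\mathcal N})\le CL^3(1+\epsilon)^{1/2}(L^{-3}+\epsilon)^{1/2}.
$$

Together with (21), this proves (20).

*Reduction to equal times.* In (18), write $W(\nu,k)=W(0,k)+[W(\nu,k)-W(0,k)]$, and correspondingly $N_L=N^0+N^1$. Plancherel's theorem in time gives

$$
N^0=\int\zeta(t/L)^2\,q_{W(0,\cdot)}(\phi_t)\,dt ,\tag{22}
$$

to which (20) applies.

The remaining matrix has norm at most $CG|\nu|\,1_K(k)$. With space-time $L^2$ norms, therefore,

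$$
|N^1|\le CG\,\|1_K\,\chi_L\phi\|\;\|1_K\,\partial_t(\chi_L\phi)\| .
$$

Applying (20) with $V=1_K$, and using (9), we find

$$
\mathbb E\|1_K\chi_L\phi\|^2\le CL^4(1+\epsilon),\qquad
\mathbb E\|1_K\partial_t(\chi_L\phi)\|^2\le CL^4\big[L^{-2}(1+\epsilon)+\epsilon\big].
$$

Hence $\mathbb E|N^1|\le CGL^4(L^{-1}+\sqrt\epsilon+\epsilon)$.

*The leading term.* By (19), (20) and (22), the leading term of $N_L/L^4$ is

$$
\int\frac{d^3p\,d^3p'}{(2\pi)^6}\;w\;2\pi\delta(\omega'-\omega)\;\frac{\kappa^2\omega^2\,|\Lambda m|^2}{2|k|}.
$$

Put $z=\sin(\theta/2)$. On the elastic shell, $|k|=2\omega z$ and $\cos\vartheta'=-\cos\vartheta=z$. Equation (17) then gives

$$
|\Lambda m|^2=\frac{(1+z)^4+(1-z)^4}{16}=\frac{1+6z^2+z^4}{8}.
$$

Carrying out the $\omega'$ integral and restoring the unit of length proves the following.

**Theorem 2.** *For every state with $\mathcal E<\infty$, every equilibrium ensemble and every $L\ge\max(1/\omega_*,2/k_0)$,*

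$$
\mathbb E\left|\frac{N_L}{L^4}-\int\frac{d^3p}{(2\pi)^3}\int d\Omega'\;w(p,\omega n')\,\frac{d\Gamma}{d\Omega}\right|\le C\,G\omega_*^6\Big(\frac1{\omega_*L}+\sqrt\epsilon+\epsilon\Big),\tag{23}
$$

*where $\epsilon=\mathcal E/(\omega_*^4L^3)$ and*

$$
\frac{d\Gamma}{d\Omega}=\frac{G\omega^3}{4\pi}\;\frac{1+6\sin^2\frac\theta2+\sin^4\frac\theta2}{\sin\frac\theta2}.\tag{24}
$$

*The constant $C$ depends only on $\zeta$, $\beta$ and the shape of $w$ in units of $\omega_*$. Since $d\Omega=8\pi z\,dz$, the total rate per photon is*

$$
\Gamma=2G\omega^3\int_0^1(1+6z^2+z^4)\,dz=\frac{32}{5}\,\ell_P^2\,\omega^3 .\tag{25}
$$

Some features of this result should be noted.

- The absolute value in (23) is inside the average. The law therefore holds for typical individual histories.

- The two theorems agree at small angles. There (24) gives $d\Gamma=G\omega^3d\theta$, so $\theta^2d\Gamma=Gk^2dk$. Equation (12) gives the same mean square deflection per unit length, $G\int k^2|\hat f|^2dk$, apart from the beam form factor.

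- The quantum rate is zero. With the Heisenberg field, $|\mathcal A|^2$ is replaced by $\|\mathcal A\psi_0\|^2$. Each graviton mode $k'$ then enters through a factor $\hat\zeta(L(\nu\mp|k'|))$, with $|k'-k|\le1/L$. On the support of $W$, the quantities $\nu\mp|k'|$ stay away from zero for large $L$. The count is thus $O(L^{-r})(1+\mathcal E)$ for every $r$.

### 3. Other guidance laws

One may ask whether a different dynamics for the metric could remove the scattering. Let $\phi$ be any random TT field whose second moments are invariant under space and time translations, continuous in time, and equal at equal times to those of $\mu$. Its spectral measure $\Sigma(d\nu,d^3k)$ takes positive semidefinite TT values and satisfies

$$
\Sigma(\mathbb R,d^3k)=\frac{\Lambda}{2|k|}\,\frac{d^3k}{(2\pi)^3}.\tag{26}
$$

The function $|\hat\chi_L|^2/(2\pi L)^4$ is an approximate identity. Hence (18) and dominated convergence give

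$$
\mathbb EN_L/L^4\to\int\mathrm{tr}(W\,d\Sigma).
$$

We call the field *transparent* if this limit vanishes for every $w$. This is certainly so if $\Sigma$ vanishes on the spacelike region.

Conversely, fix $(\nu,k)$ with $|\nu|<|k|$. The surface $|p+k|-|p|=\nu$ contains a circle of positive radius around the axis of $k$. On this circle both components (17) are nonzero. Rotation through an angle $\gamma$ multiplies them by $e^{\pm2i\gamma}$, up to a common phase. The tensors $\Lambda m$ therefore span both polarizations.

If $w>0$ on the circle, $W$ is positive definite on TT tensors near $(\nu,k)$. Transparency then forces $\Sigma$ to vanish there. Using also (26), we obtain the following.

**Theorem 3.** *Such a field is transparent if and only if $\Sigma$ is supported in $|\nu|\ge|k|$. In that case its velocity spectrum satisfies*

$$
\int_\nu\nu^2\,\Sigma(d\nu,d^3k)\ge\frac{|k|}2\,\Lambda\,\frac{d^3k}{(2\pi)^3}.\tag{27}
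$$

The right side of (27) is the full zero-point variance of the field momentum. Equality holds for classical free waves with initial data drawn from the vacuum Wigner distribution, as in random electrodynamics [21], so the bound is sharp. In particular, no guidance law with a finite kinetic energy density can give a transparent homogeneous stationary vacuum with the Born distribution.

### 4. Comparison with observation

Equation (25) gives a mean free path of $4.6\times10^{12}$ m at 1 TeV and 4.6 km at 1 PeV. Here energies refer to the preferred frame of the theory, which we take to move slowly relative to us. By (24), about three quarters of the scatterings exceed $60^\circ$.

The choice of state cannot change this. At 1 TeV take $L=1.5\times10^{11}$ m, so that $\Gamma L\approx0.03$. Even for $\mathcal E=10^{90}$ eV, roughly the mass-energy of the observable universe, one has $\epsilon<10^{-11}$.

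The Crab nebula is seen as a compact TeV source [22] from a distance of about $6\times10^{19}$ m, which is $10^7$ mean free paths. To go from the first-order rate to attenuation over such a distance, we use the usual radiative transfer approximation [23]. We have not proved that step for the Bohmian field, and the three theorems do not depend on it.

With that step, observation excludes the assumption that light is a test field on the actual Bohmian metric of the linear theory, for every state of astrophysically admissible energy. It does not exclude Bohmian gravity itself. If photons are included in the wave functional, quantum equilibrium reproduces the quantum statistics. The rate (25) then measures the error of the test field approximation.
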